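\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{hyperref}

\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\d}{\,{\mathrm d}}
\newcommand{\lipa}{\operatorname{lip}_a}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Approximation by Sobolev extension sets]{Approximation by Sobolev extension sets\\ in metric measure spaces}
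\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in any complete and separable metric measure space, an open set of finite measure is exhausted in measure by compact sets that are extension sets for both $W^{1,1}$ and $BV$. These sets are superlevel sets of almost minimizers of a functional on $W^{1,1}$. The result fails for every exponent $1<p<\infty$: approximation by $W^{1,p}$-extension sets is possible in all $q$-PI-spaces if and only if $p=1$ or $p\ge q$. We also show that, in general, the approximating sets cannot be open, the approximation cannot be from outside, and the $W^{1,1}$-extension operator cannot be linear.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the supply of Sobolev extension sets in a complete and separable metric measure space $(\X,\sfd,\mm)$. A set $G$ is a $W^{1,p}$-extension set if each function in $W^{1,p}(G)$ is the restriction of a function in $W^{1,p}(\X)$ of comparable norm. A given domain $\Omega$ may lack this property, and one would then like to restore it by discarding a small part of $\Omega$. For which exponents $p$ is this always possible?

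Under a Poincar\'e inequality the answer is known. Call $\X$ a $q$-PI-space if $\mm$ is doubling and a $(1,q)$-Poincar\'e inequality holds. In such a space bounded domains can be approximated from both sides by uniform domains, by Rajala \cite{R}. Uniform domains are $W^{1,p}$-extension domains for $q\le p<\infty$, by J.~Bj\"orn and Shanmugalingam \cite{BS}.

For general spaces the known result is due to Koivu, Lu\v{c}i\'c and Rajala \cite[Theorem 3.4]{KLR}. They showed that a bounded open set contains closed sets of almost full measure from which the zero extension is bounded on $BV$. They asked whether there is a similar result for $W^{1,p}$, and in particular for $W^{1,1}$. They also asked whether the $BV$-extension sets can be domains, and whether one can approximate from outside \cite[Section 5]{KLR}. The case of $W^{1,1}$ does not follow from that of $BV$. Indeed, Caputo, Koivu, Lu\v{c}i\'c and Rajala \cite{CKLR} proved that for closed sets the $W^{1,1}$-extension property is strictly stronger than the $BV$-extension property. The two properties agree for certain planar sets \cite{CKLR,GR}; see \cite{CKR} for their relation on open sets.

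We answer these three questions. In Theorem \ref{thm:main} we show, with no assumption on the space, that an open set of finite measure contains compact sets of almost full measure that are $W^{1,1}$-extension sets. The zero extension from the same sets is bounded on $BV$, so this contains the theorem of \cite{KLR}. The result is sharp in the following ways.
\begin{itemize}
\item For $1<p<q<\infty$ there are a compact geodesic $q$-PI-space and a domain in it that contains no $W^{1,p}$-extension set of positive measure (Theorem \ref{thm:p}). Thus inner approximation holds in all $q$-PI-spaces exactly when $p=1$ or $p\ge q$ (Corollary \ref{cor:range}). It can fail for all $p\in(1,\infty)$ at once, both in a doubling geodesic space and for a measure on $\R^3$.
\item In the same examples, no subset of the domain with positive measure has a bounded \emph{linear} $W^{1,1}$-extension operator.
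\item For a suitable weight on $\R^2$, no set with finite measure and nonempty interior is a $BV$- or $W^{1,1}$-extension set (Theorem \ref{thm:open}). This rules out both approximation by domains and approximation from outside.
\end{itemize}

The sets in \cite{KLR} come from the functional ${\rm Per}(A)+\lambda\mm(\Omega\setminus A)$, and they stay closed because only decreasing competitors are used. We borrow both ideas. However, the perimeter of a set does not control the cost of a Sobolev cut-off function on its outer side, and that cost is what a $W^{1,1}$-extension has to pay. We therefore work with functions instead of sets, and stop short of a minimizer by means of Ekeland's variational principle \cite{Ek}. Using this principle to produce quasiminimizers is a classical device, see \cite{MS}. The almost minimizer belongs to $W^{1,1}$, and its truncations provide the cut-off functions for its own superlevel sets.

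Section \ref{sec:prelim} fixes the notation and states the results that we quote. The approximation theorem is proved in Section \ref{sec:main}. Section \ref{sec:p} treats exponents $p>1$ and linear operators, and Section \ref{sec:open} treats sets with interior points. Some remaining problems are collected in Section \ref{sec:q}.

\section{Preliminaries}\label{sec:prelim}

A \emph{metric measure space} $(\X,\sfd,\mm)$ is a complete separable metric space with a Borel measure that is finite on bounded sets. For a locally Lipschitz function $f$, we let $\lipa f(x)$ be the infimum over $r>0$ of the Lipschitz constant of $f$ on the ball $B_r(x)$. Lebesgue measure on $\R$ is written $|\cdot|$ or $\mathcal L^1$.

\medskip
\noindent\textbf{$BV$ functions.}
We use the conventions of \cite{KLR}. For $U$ open, $|Df|(U)$ is the infimum of $\liminf_n\int_U\lipa f_n\d\mm$ over locally Lipschitz $f_n\to f$ in $L^1_{\rm loc}(U)$. It is lower semicontinuous under $L^1$-convergence, and it is extended to Borel sets by outer regularity. For a Borel set $B$, the symbol $|Df|_B$ denotes the same object in $(\X,\sfd,\mm|_B)$, and
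\[
\|f\|_{BV(B)}=\|f\|_{L^1(B)}+|Df|_B(B).
\]
If $G$ is compact and $f\in BV(G)$, then \cite[Corollary 2.5]{KLR} gives Lipschitz functions $f_n$ on $\X$ with
\begin{equation}\label{eq:BVapprox}
f_n\to f\ \text{ in }L^1(G),\qquad \int_G\lipa f_n\d\mm\to|Df|_G(G).
\end{equation}
After a truncation that does not change it near $G$, each $f_n$ is bounded.

\medskip
\noindent\textbf{Sobolev functions.}
We use Newtonian spaces, for which we refer to \cite{BB,HKST}. A \emph{path} is a continuous map on a compact interval. A \emph{curve} is a nonconstant rectifiable path parametrized by arc length. Let $1\le p<\infty$. A family of curves is \emph{$p$-exceptional} if some Borel function $0\le\rho\in L^p(\mm)$ has infinite integral over each of them. A property holds for \emph{$p$-a.e.\ curve} if it fails only on such a family. Countable unions of exceptional families are exceptional. So is the family of curves with positive length in a given null set.

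A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ if $|f(\gamma(0))-f(\gamma(\ell))|\le\int_\gamma g\d s$ for all curves $\gamma\colon[0,\ell]\to\X$. It is a \emph{$p$-weak upper gradient} if this holds for $p$-a.e.\ curve. For $g\in L^p$ the latter is equivalent to the following: for $p$-a.e.\ $\gamma$, the function $f\circ\gamma$ is absolutely continuous and $|(f\circ\gamma)'|\le g\circ\gamma$ a.e. We use this to apply the chain and product rules along curves.

The space $W^{1,p}(\X)$ consists of those $f\in L^p(\mm)$ that have a representative with a $p$-weak upper gradient in $L^p$, and we always choose such a representative. There is an a.e.\ minimal $p$-weak upper gradient $g_f$, which is an $L^p$-limit of upper gradients. The norm $\|f\|_{L^p}+\|g_f\|_{L^p}$ is complete. For a Borel set $B$, the space $W^{1,p}(B)$ is defined in the same way with curves in $B$.

\begin{proposition}\label{prop:density}
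Let $(\X,\sfd,\mu)$ be a metric measure space and $C$ a closed set with $\mu(\X\setminus C)=0$. Suppose that $f\in L^1(\mu)$ has a $1$-weak upper gradient $g\in L^1(\mu)$ in $(C,\sfd,\mu)$. Then there are bounded Lipschitz functions $f_n$ on $\X$ such that
\[
f_n\to f\quad\text{and}\quad(\lipa f_n-g)_+\to0\qquad\text{in }L^1(\mu).
\]
If $|f|\le M$, we may take $|f_n|\le M$. In particular, the total variation of $f$ in $(\X,\sfd,\mu)$ is at most $\int g\d\mu$.
\end{proposition}

\begin{proof}
On the support of $\mu$, the theorem of Eriksson-Bique \cite[Theorem 1.1]{EB} gives boundedly supported Lipschitz functions with $f_n\to f$ and $\lipa f_n\to g_f\le g$ in $L^1(\mu)$. By Di Marino, Gigli and Pratelli \cite[Theorem 1.1]{DGP}, they extend to bounded Lipschitz functions on $\X$ with the same $\lipa$ at the points of the support. Truncation does not increase $\lipa$.
\end{proof}

\noindent\textbf{Extension sets.}
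A Borel set $B$ is a \emph{$W^{1,p}$-extension set} if there is $C>0$ such that each $f\in W^{1,p}(B)$ agrees a.e.\ on $B$ with some $F\in W^{1,p}(\X)$ satisfying $\|F\|_{W^{1,p}(\X)}\le C\|f\|_{W^{1,p}(B)}$. We define $BV$-extension sets in the same way. Our counterexamples test these properties with the following functions.

\begin{definition}
A Borel function $f\colon\X\to\R$ is \emph{$p$-flat on $B$} if it is constant along $p$-a.e.\ curve that has zero length in $\X\setminus B$.
\end{definition}

If $f$ is $p$-flat on $B$, then $0$ is a $p$-weak upper gradient of $f$ both in $B$ and in $(\X,\sfd,\mm|_B)$. Hence $\|f\|_{W^{1,p}(B)}=\|f\|_{L^p(B)}$. If $p=1$, Proposition \ref{prop:density} also gives $\|f\|_{BV(B)}=\|f\|_{L^1(B)}$.

\medskip
\noindent\textbf{PI-spaces and weights.}
A metric measure space is a \emph{$q$-PI-space} if there are $C,L\ge1$ such that
\[
0<\mm(B_{2r}(x))\le C\mm(B_r(x)),\qquad
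\fint_{B_r(x)}|f-f_{B_r(x)}|\d\mm\le Cr\Big(\fint_{B_{Lr}(x)}g^q\d\mm\Big)^{1/q}
\]
for all balls, all $f$ integrable on balls, and all upper gradients $g$ of $f$. Here $f_B=\fint_Bf\d\mm$ is the mean value.

A weight $w$ on $\R^n$ satisfies the \emph{$A_q$-condition} on a family of cubes $Q$ if the products $(\fint_Qw)(\fint_Qw^{-1/(q-1)})^{q-1}$ are bounded. Our weights are built from
\begin{equation}\label{eq:V}
V(y)=1+\sum_{n=1}^\infty2^{-n}|y-y_n|^{-\alpha},
\end{equation}
where $0<\alpha<1$ and $(y_n)$ enumerates $\mathbb Q$. For every bounded interval $J$ we have
\begin{equation}\label{eq:A1}
V_J\le C_\alpha\inf_JV\qquad\text{and}\qquad V_J\le1+C_\alpha|J|^{-\alpha},
\end{equation}
as one sees by summing the corresponding elementary bounds for $|y-y_n|^{-\alpha}$.

\section{Approximation by $W^{1,1}$-extension sets from inside}\label{sec:main}

We now prove the approximation theorem. Fix a metric measure space and an open set $\Omega$ with $0<\mm(\Omega)<\infty$. Let $\mathcal U$ be the class of upper semicontinuous functions $u\colon\X\to[0,1]$ that vanish outside a compact subset of $\Omega$ and have an integrable $1$-weak upper gradient. These functions are defined at every point, and $\{u\ge t\}$ is a compact subset of $\Omega$ for each $t>0$. Two lemmas prepare the proof. The first one supplies a starting point in $\mathcal U$.

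\begin{lemma}\label{lem:start}
For every nonempty compact $K\subset\Omega$ there is $u_0\in\mathcal U$ with $u_0=1$ on $K$.
\end{lemma}

\begin{proof}
Take $0<r<\dist(K,\X\setminus\Omega)$ and compact sets $K_n\supset K$ with $\mm(\Omega\setminus K_n)\le4^{-n}$. Put
\[
\phi_0=(1-\dist(\cdot,K)/r)_+,\qquad\phi_n=(1-2^n\dist(\cdot,K_n))_+,\qquad u_0=\inf_{n\ge0}\phi_n .
\]
Then $u_0$ is upper semicontinuous and equals $1$ on $K$. Its support lies in $\Omega$ and in the closed $2^{-n}$-neighbourhood of $K_n$ for every $n$. The support is thus totally bounded, hence compact. Since $\phi_0=0$ outside $\Omega$ and $\phi_n=1$ on $K_n$, the integrable function
\[
r^{-1}\chi_\Omega+\sum_{n\ge1}2^n\chi_{\Omega\setminus K_n}
\]
is an upper gradient of each $\min_{n\le N}\phi_n$. It is then an upper gradient of the pointwise limit $u_0$.
\end{proof}

For $\lambda>0$ and $u\in\mathcal U$ set
\[
\mathcal M_\lambda(u)=\int_\X g_u\d\mm+\lambda\int_\Omega(1-u)\d\mm .
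\]
The second lemma is a one-sided form of Ekeland's principle, with the usual proof. We allow only decreasing competitors so that upper semicontinuity passes to the limit.

\begin{lemma}\label{lem:ekeland}
Let $u_0\in\mathcal U$ and $\lambda,\delta>0$. There is $u\in\mathcal U$ such that $\mathcal M_\lambda(u)\le\mathcal M_\lambda(u_0)$ and
\begin{equation}\label{eq:almostmin}
\mathcal M_\lambda(u)\le\mathcal M_\lambda(v)+\delta\int_\X g_{u-v}\d\mm\qquad\text{for all }v\in\mathcal U\text{ with }v\le u.
\end{equation}
\end{lemma}

\begin{proof}
For $u,v\in\mathcal U$ write $v\preceq u$ if $v\le u$ everywhere and $\mathcal M_\lambda(v)+\delta\|g_{u-v}\|_{L^1}\le\mathcal M_\lambda(u)$. This relation is reflexive and transitive. Choose inductively $u_{n+1}\preceq u_n$ with
\[
\mathcal M_\lambda(u_{n+1})\le\inf\{\mathcal M_\lambda(v):v\preceq u_n\}+2^{-n}.
\]
Then $\sum_j\|g_{u_j-u_{j+1}}\|_{L^1}\le\mathcal M_\lambda(u_0)/\delta$. The decreasing limit $u=\lim_nu_n$ is upper semicontinuous, and $\sum_{j\ge n}g_{u_j-u_{j+1}}$ is a $1$-weak upper gradient of $u_n-u$. So $u\in\mathcal U$ and $u_n\to u$ in $W^{1,1}(\X)$. Consequently $\mathcal M_\lambda(u_n)\to\mathcal M_\lambda(u)$, and $u\preceq u_n$ for all $n$.

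If $v$ violated \eqref{eq:almostmin}, we would have $v\preceq u$ and $\mathcal M_\lambda(v)<\mathcal M_\lambda(u)$. But then $v\preceq u_n$ for every $n$, so $\mathcal M_\lambda(v)\ge\mathcal M_\lambda(u_{n+1})-2^{-n}\to\mathcal M_\lambda(u)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\X,\sfd,\mm)$ be a metric measure space, $\Omega\subset\X$ an open set of finite measure, and $\varepsilon>0$. There are a compact set $G\subset\Omega$ with $\mm(\Omega\setminus G)<\varepsilon$ and a constant $\Lambda$ with the following properties.
\begin{enumerate}
\item[(i)] Every $f\in W^{1,1}(G)$ has an extension $F\in W^{1,1}(\X)$ that vanishes a.e.\ outside $\Omega$ and satisfies
\[
\|F\|_{L^1(\X)}\le(1+\varepsilon)\|f\|_{L^1(G)},\qquad
\|g_F\|_{L^1(\X)}\le(2+\varepsilon)\|g_f\|_{L^1(G)}+\Lambda\|f\|_{L^1(G)}.
\]
\item[(ii)] For every $f\in BV(G)$ the zero extension $f\chi_G$ satisfies
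\[
|D(f\chi_G)|(\X)\le(2+\varepsilon)|Df|_G(G)+\Lambda\|f\|_{L^1(G)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $\mm(\Omega)=0$ we take $G=\emptyset$. Otherwise we proceed in five steps.

\step{Step 1}: \emph{Choice of $G$.}
By inner regularity and Lemma \ref{lem:start}, there is $u_0\in\mathcal U$ with $\int_\Omega(1-u_0)\d\mm<\varepsilon/4$. Fix $\lambda$ so large that $\mathcal M_\lambda(u_0)<\lambda\varepsilon/2$. Define $\delta\in(0,1)$ and $\Lambda_0$ by
\[
\frac{1+\delta}{1-\delta}=1+\varepsilon,\qquad\Lambda_0=\frac\lambda{1-\delta},
\]
and let $u$ be given by Lemma \ref{lem:ekeland}. Choose $t\in(0,\frac12)$ with $\mm(\{u=t\})=0$ and put $G=\{u\ge t\}$. This is a compact subset of $\Omega$, and
\[
\mm(\Omega\setminus G)\le2\int_\Omega(1-u)\d\mm\le\frac2\lambda\mathcal M_\lambda(u_0)<\varepsilon .
\]

For $0<h<t$ let
\[
\theta_h(r)=\min\{1,(r-t+h)_+/h\},\qquad\eta_h=\theta_h\circ u,\qquad S_h=\{t-h<u<t\}\subset\Omega.
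\]
Then $\chi_G\le\eta_h\le\chi_G+\chi_{S_h}$, and $\mm(S_h)\to0$ as $h\to0$. If $\phi$ is a bounded Lipschitz function on $\X$, then $\phi\eta_h$ has the $1$-weak upper gradient
\begin{equation}\label{eq:product}
\chi_G\lipa\phi+e_h(\phi),\qquad\text{where}\quad e_h(\phi)=\chi_{S_h}\Big(\lipa\phi+\frac{|\phi|\,g_u}h\Big).
\end{equation}

\step{Step 2}: \emph{For every bounded Lipschitz function $\phi$ on $\X$,}
\begin{equation}\label{eq:trace}
\limsup_{h\to0}\int_\X e_h(\phi)\d\mm\le(1+\varepsilon)\int_G\lipa\phi\d\mm+\Lambda_0\int_G|\phi|\d\mm .
\end{equation}
Put $\psi=|\phi|$, so that $\lipa\psi\le\lipa\phi$. Fix $h$, take $s>0$ with $s\psi\le h$, and let
\[
v=u-s\psi\eta_h .
\]
We have $v(x)=\Phi(x,u(x))$ with $\Phi(x,r)=r-s\psi(x)\theta_h(r)$. The function $\Phi$ is continuous, nondecreasing in $r$, and zero for $r=0$. Hence $v$ is upper semicontinuous and $0\le v\le u$. Differentiating along curves gives
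\[
g_v\le\Big(1-\frac{s\psi}h\chi_{S_h}\Big)g_u+s\eta_h\lipa\phi,\qquad
g_{u-v}\le\frac{s\psi}h\chi_{S_h}g_u+s\eta_h\lipa\phi .
\]
In particular $v\in\mathcal U$. We insert these bounds in \eqref{eq:almostmin}, cancel $\int g_u\d\mm$ and divide by $s$. The result is
\[
\frac{1-\delta}h\int_{S_h}\psi\,g_u\d\mm\le(1+\delta)\int_\X\eta_h\lipa\phi\d\mm+\lambda\int_\X\eta_h\psi\d\mm .
\]
Since $\mm(S_h)\to0$, letting $h\to0$ proves \eqref{eq:trace}.

\step{Step 3}: \emph{Proof of} (ii).
Let $f\in BV(G)$ and take bounded Lipschitz functions $f_n$ as in \eqref{eq:BVapprox}. By \eqref{eq:product} and \eqref{eq:trace}, we can choose $h_n$ so small that $F_n=f_n\eta_{h_n}\to f\chi_G$ in $L^1(\X)$ and
\[
\limsup_{n\to\infty}\|g_{F_n}\|_{L^1(\X)}\le(2+\varepsilon)|Df|_G(G)+\Lambda_0\|f\|_{L^1(G)}.
\]
Proposition \ref{prop:density} gives $|DF_n|(\X)\le\|g_{F_n}\|_{L^1(\X)}$. Lower semicontinuity now yields (ii) for any $\Lambda\ge\Lambda_0$.

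\step{Step 4}: \emph{For all $f\in W^{1,1}(G)$ and $\beta>0$ there is $F\in W^{1,1}(\X)$, vanishing outside $\Omega$, such that}
\begin{equation}\label{eq:almostext}
\begin{gathered}
\|F-f\|_{W^{1,1}(G)}\le\beta,\qquad\|F\|_{L^1(\X\setminus G)}\le\beta,\\
\|g_F\|_{L^1(\X)}\le(2+\varepsilon)\|g_f\|_{L^1(G)}+\Lambda_0\|f\|_{L^1(G)}+\beta .
\end{gathered}
\end{equation}
The truncations of $f$ converge to $f$ in $W^{1,1}(G)$, and truncation increases neither $|f|$ nor $g_f$. So we may assume $|f|\le M$. Let $f_n$, with $|f_n|\le M$, be given by Proposition \ref{prop:density} for $\mu=\mm|_G$, $C=G$ and $g=g_f$. By dominated convergence,
\begin{equation}\label{eq:dom}
\int_G|f-f_n|\,g_u\d\mm\to0 .
\end{equation}
The functions $f_n$ need not converge in the Sobolev norm, so we substitute them for $f$ only in a thin layer. Since $\mm(\{u=t\})=0$, there is $k>0$ for which $N=\{t\le u<t+2k\}$ satisfies $2\int_Ng_f\d\mm<\beta$. Put
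\[
\xi=\min\{1,(u-t-k)_+/k\},\qquad F=f_n\eta_h+(f-f_n)\xi,
\]
where the last product is zero outside $G$.

For $1$-a.e.\ curve $\gamma$ in $\X$, the function $u\circ\gamma$ is absolutely continuous, and $f$ is absolutely continuous with derivative bounded by $g_f$ on every subcurve that lies in $G$. The parameter interval of such a curve is covered by the relatively open sets $\{u\circ\gamma>t\}$ and $\{u\circ\gamma<t+k\}$. On the first set, $\gamma$ is in $G$ and $F=\xi f+(1-\xi)f_n$. On the second, $F=f_n\eta_h$. Hence $F\circ\gamma$ is absolutely continuous, $F\in W^{1,1}(\X)$, and
\[
g_F\le\chi_G\Big(\max\{g_f,\lipa f_n\}+\frac{|f-f_n|\,g_u}k\Big)+e_h(f_n).
\]
By \eqref{eq:trace}, \eqref{eq:dom} and the choice of $f_n$,
\[
\limsup_{n\to\infty}\,\limsup_{h\to0}\|g_F\|_{L^1(\X)}\le(2+\varepsilon)\|g_f\|_{L^1(G)}+\Lambda_0\|f\|_{L^1(G)}.
\]
On $G$ we have $F-f=(1-\xi)(f_n-f)$, which does not depend on $h$. In $G$ this function has the $1$-weak upper gradient $\chi_N(g_f+\lipa f_n)+|f-f_n|g_u/k$. Therefore
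\[
\limsup_{n\to\infty}\|F-f\|_{W^{1,1}(G)}\le2\int_Ng_f\d\mm<\beta .
\]
Finally, $\|F\|_{L^1(\X\setminus G)}\le M\mm(S_h)$. Taking first $n$ large and then $h$ small gives \eqref{eq:almostext}.

\step{Step 5}: \emph{Proof of} (i).
Let $f\ne0$ and $\beta>0$. Starting with $f^0=f$, let $F^j$ be given by Step 4 for $f^j$ and $2^{-j}\beta$, and put $f^{j+1}=f^j-F^j|_G$. Then $\|f^{j+1}\|_{W^{1,1}(G)}\le2^{-j}\beta$. By \eqref{eq:almostext} it follows that
\[
\sum_{j\ge1}\|F^j\|_{W^{1,1}(\X)}\le C\beta,\qquad C=C(\varepsilon,\Lambda_0).
\]
The series $F=\sum_{j\ge0}F^j$ thus converges in $W^{1,1}(\X)$. Its sum equals $f$ a.e.\ on $G$, vanishes a.e.\ outside $\Omega$, and satisfies
\[
\|F\|_{L^1(\X\setminus G)}\le2\beta,\qquad
\|g_F\|_{L^1(\X)}\le(2+\varepsilon)\|g_f\|_{L^1(G)}+\Lambda_0\|f\|_{L^1(G)}+(C+1)\beta .
\]
Choosing $\beta$ as a small multiple of $\|f\|_{L^1(G)}$ proves (i) with $\Lambda=\Lambda_0+1$.
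\end{proof}

\section{Larger exponents and linear operators}\label{sec:p}

In this section we show that Theorem \ref{thm:main} has no counterpart for $1<p<\infty$, and that its extension operator cannot always be linear. The space is a variant of Laakso's wormhole construction \cite{La}. Its horizontal lines branch at a dense set of times, always in the same direction, and the measure makes all non-horizontal curves exceptional. Two lines that separate just before entering a set $G$ can then carry the values $1$ and $-1$ at no cost in $G$. An extension has to join these values within a very short distance. A related problem in probability is to write a random variable as the time integral of an adapted process, see \cite{BZ}.

Let $(t_i)_{i\ge1}$ list the dyadic rationals of $(0,1)$ in the order $\frac12,\frac14,\frac34,\frac18,\dots$. Let $L_i$ be the set of odd multiples of $2^{-i}$ in $[0,1]$. Then
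\begin{equation}\label{eq:sep}
|t_i-t_j|\ge2^{-j}\quad\text{and}\quad\dist(L_i,L_j)\ge2^{-j}\qquad\text{for }i<j.
\end{equation}
On $Q=[0,1]^2$ with the maximum norm, consider the $1$-Lipschitz functions
\[
a_i(x,y)=\min\{(x-t_i)_+,\dist(y,L_i)\}\le2^{-i}.
\]
Let $\Sigma=\{-1,1\}^\N$, with the uniform product probability $\nu$, and define
\[
\Pi\colon Q\times\Sigma\to Q\times c_0,\qquad\Pi(x,y,\omega)=\big(x,y,(\omega_ia_i(x,y))_{i\ge1}\big).
\]
The image $\X=\Pi(Q\times\Sigma)$ is compact in the supremum distance $\sfd$. We write its points as $z=(x,y,(z_i)_i)$. Given a Borel probability measure $\sigma$ on $[0,1]$ with $\sigma(L_i)=0$ for all $i$, we put
\[
\bar\mm=\mathcal L^1|_{[0,1]}\otimes\sigma\otimes\nu,\qquad\mm=\Pi_\#\bar\mm,\qquad\Omega=\{z\in\X:x>\tfrac12\}.
\]
Thus $\mm(\Omega)=\frac12$ and $\mm(\partial\Omega)=0$.

\begin{lemma}\label{lem:geometry}
The space $\X$ is quasiconvex and $\Omega$ is a domain. If $\sigma$ is doubling on $[0,1]$, then $\mm$ is doubling. If $1<q<\infty$ and $\sigma$ has a density $w$ that satisfies the $A_q$-condition on the subintervals of $[0,1]$, then $(\X,\sfd,\mm)$ is a $q$-PI-space.
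\end{lemma}

\begin{proof}
Fix $z^*=\Pi(x^*,y^*,\omega^*)$ and $r>0$. Let $J_1=[0,1]\cap[x^*-r,x^*+r]$ and $J_2=[0,1]\cap[y^*-r,y^*+r]$, and set
\[
I=\{i:a_i(x^*,y^*)\le r\},\quad\Sigma_r=\{\omega:\omega_i=\omega_i^*\text{ for }i\notin I\},\quad P_r=\Pi(J_1\times J_2\times\Sigma_r).
\]
Directly from the definition of $\sfd$,
\begin{equation}\label{eq:box}
B_r(z^*)\subset P_r\subset B_{4r}(z^*).
\end{equation}
For $i\notin I$ the function $a_i$ is positive on $J_1\times J_2$. Hence $\Pi^{-1}(P_r)=J_1\times J_2\times\Sigma_r$ and
\[
\mm(P_r)=|J_1|\,\sigma(J_2)\,2^{-\#\{i\,:\,a_i(x^*,y^*)>r\}}.
\]

\step{Step 1}: \emph{Doubling.}
We count the indices with $r<a_i(x^*,y^*)\le2r$. All of them have $2^{-i}>r$, so at most two have $2^{-i}\le4r$. Each of the others satisfies $|x^*-t_i|\le2r$ or $\dist(y^*,L_i)\le2r$. By \eqref{eq:sep}, each of these alternatives holds for at most one index with $2^{-i}>4r$. So there are at most four indices in total. If $\sigma$ is doubling, we get $\mm(P_{2r})\le C\mm(P_r)$, and $\mm$ is doubling by \eqref{eq:box}.

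\step{Step 2}: \emph{Connecting curves.}
Let $I_1=\{i\in I:t_i\ge\min J_1\}$ and $I_2=I\setminus I_1$. For each $i\in I_2$ we can fix a point $s_i\in L_i\cap J_2$. Take $(x,y,\omega)$ and $(x',y',\omega')$ in $J_1\times J_2\times\Sigma_r$. Let $\hat\omega$ agree with $\omega'$ on $I_1$ and with $\omega$ elsewhere. For $s\in J_2$, let $\omega(s)$ agree with $\omega'$ on $I_1\cup\{i\in I_2:s_i\le s\}$ and with $\omega$ elsewhere. Consider
\begin{align*}
\gamma_1(s)&=\Pi(s,y,\omega),&\gamma_2(s)&=\Pi(s,y,\hat\omega),&\gamma_6(s)&=\Pi(s,y',\omega'),&&s\in J_1,\\
\gamma_3(s)&=\Pi(x,s,\hat\omega),&\gamma_4(s)&=\Pi(x,s,\omega(s)),&\gamma_5(s)&=\Pi(x,s,\omega'),&&s\in J_2.
\end{align*}
These are unit speed curves of length at most $2r$. For $\gamma_4$ this holds because the $i$-th sign changes only at a point where $a_i=0$. For $k=1,\dots,5$ the curve $\gamma_k$ meets $\gamma_{k+1}$, above the points
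\[
(\min J_1,y),\quad(x,y),\quad(x,\min J_2),\quad(x,\max J_2),\quad(x,y')
\]
respectively. So $z=\Pi(x,y,\omega)$ and $z'=\Pi(x',y',\omega')$ are joined by a path of length at most $12r$. By \eqref{eq:box}, $\X$ is quasiconvex.

A vertical curve like $\gamma_4$ that runs over all of $[0,1]$ can change every sign. Thus each slice $\{x=\text{const}\}$ is path connected, and so is $\Omega$.

\step{Step 3}: \emph{The Poincar\'e inequality.}
The $A_q$-condition implies that $\sigma$, and hence $\mm$, is doubling. If $g$ is an upper gradient of $f$, then $|f(z)-f(z')|\le\sum_{k=1}^6\int_{\gamma_k}g\d s$. We average this over independent choices of $(x,y,\omega)$ and $(x',y',\omega')$ from the normalized restriction of $\bar\mm$ to $J_1\times J_2\times\Sigma_r$. For each fixed $s$, both $\hat\omega$ and $\omega(s)$ are uniformly distributed on $\Sigma_r$ and independent of $x,y,x',y'$. Hence each horizontal curve contributes $|J_1|\fint_{P_r}g\d\mm$. Each vertical curve contributes the mean over $(x,\omega)$ of
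\[
\int_{J_2}g(\Pi(x,s,\omega))\d s\le C|J_2|\Big(\fint_{J_2}g(\Pi(x,s,\omega))^q\d\sigma(s)\Big)^{1/q},
\]
where we used H\"older's inequality and the $A_q$-condition. By Jensen's inequality,
\[
\fint_{P_r}\fint_{P_r}|f(z)-f(z')|\d\mm(z)\d\mm(z')\le Cr\Big(\fint_{P_r}g^q\d\mm\Big)^{1/q}.
\]
With \eqref{eq:box} and doubling, this gives the Poincar\'e inequality.
\end{proof}

The next proposition is the obstruction to extension, and it holds for every $\sigma$ as above. Given a Borel set $G\subset\X$, we call a path in $\X$ a \emph{$G$-path} if its $y$-coordinate is constant and the $x$-coordinates of its points outside $G$ form a Lebesgue null set.

\begin{proposition}\label{prop:obstruction}
Let $G\subset\X$ be a Borel set with $\mm(G\Delta\Omega)<\mm(\Omega)$. There are Borel functions $f_n\colon\X\to[-1,1]$, constant on every $G$-path, with the following property. If $F_n\in W^{1,1}(\X)$ and $F_n=f_n$ a.e.\ on $G$, then no subsequence of $(F_n)$ is bounded in $W^{1,r}(\X)$ for any $r>1$, and no subsequence converges weakly in $W^{1,1}(\X)$.
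\end{proposition}

\begin{proof}
For $z=\Pi(x,y,\omega)$ and $0\le s\le x$ put $z^s=\Pi(s,y,\omega)$. Since each $a_i$ is nondecreasing in $x$, this does not depend on the choice of $\omega$, and it is continuous in $(s,z)$. Define the Borel function
\[
\tau(z)=\min\{s\in[0,x]:z^{s'}\in G\text{ for a.e. }s'\in(s,x)\}.
\]
It is the time at which the line leading to $z$ last entered $G$. Clearly
\begin{equation}\label{eq:tau}
\tau(z^s)=\tau(z)\qquad\text{for }\tau(z)\le s\le x.
\end{equation}

\step{Step 1}: \emph{The function $\tau$ is constant on every $G$-path.}
Suppose that a path with constant $y$ joins $z$ to $z'$, and that its $x$-coordinate attains its minimum $s$ at $z'$. If $a_i(s,y)>0$, then the coordinate $z_i$ does not vanish along the path, so it keeps its sign. Therefore $z'=z^s$.

Now let $\gamma$ be a $G$-path, and let $\bar z\in\gamma$ have the least $x$-coordinate $\bar x$. Take $z\in\gamma$, with first coordinate $x$. The observation shows that $z^{\bar x}=\bar z$. It also shows that $z^s\in\gamma$ for $\bar x\le s\le x$: follow $\gamma$ from $z$ towards $\bar z$ until the $x$-coordinate first equals $s$. Hence $z^s\in G$ for a.e.\ such $s$. So $\tau(z)\le\bar x$, and \eqref{eq:tau} gives $\tau(z)=\tau(\bar z)$.

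\step{Step 2}: \emph{The set $E=\{z\in G:\tau(z)>0\}$ has positive measure.}
Otherwise, for a.e.\ $(y,\omega)$ the set $\{x:\Pi(x,y,\omega)\in G\}$ agrees up to a null set with an interval $[0,T]$. Since $|[0,T]\Delta(\frac12,1]|\ge\frac12$ for every $T\in[0,1]$, we would get $\mm(G\Delta\Omega)\ge\frac12=\mm(\Omega)$.

\step{Step 3}: \emph{Construction of $f_n$.}
Let $\theta_i$ be the involution of $Q\times\Sigma$ that changes the sign of $\omega_i$. It preserves $\bar\mm$. For every Borel set $D$ we have $\bar\mm(D\Delta\theta_iD)\to0$ as $i\to\infty$, because $D$ can be approximated in measure by sets that depend on only finitely many signs.

Fix $n$, and for $j=1,\dots,n-1$ let
\[
E_j=\Pi^{-1}\big(\{z\in G:\tfrac jn<\tau(z)\le\tfrac{j+1}n\}\big).
\]
Infinitely many $t_i$ lie in $(\frac{j-1}n,\frac jn)$. We can therefore choose $i(j)$ with $t_{i(j)}$ in this interval such that $D_j=E_j\cap\theta_{i(j)}E_j$ satisfies $\bar\mm(D_j)\ge\frac23\bar\mm(E_j)$. The sets $D_j$ are disjoint, and
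\begin{equation}\label{eq:mass}
\sum_j\bar\mm(D_j)\ge\tfrac12\mm(E)\qquad\text{for all large }n.
\end{equation}
Define $f_n(z)=\operatorname{sgn}z_{i(j)}$ if $\frac jn<\tau(z)\le\frac{j+1}n$ with $j\ge1$, and $f_n(z)=0$ if $\tau(z)\le\frac1n$.

Along a $G$-path $\tau$ is constant. If its value lies in $(\frac jn,\frac{j+1}n]$, then $x\ge\tau>t_{i(j)}$ along the path. So $z_{i(j)}$ vanishes there either identically (if $y\in L_{i(j)}$) or nowhere. Thus $f_n$ is constant on $G$-paths.

\step{Step 4}: \emph{The extensions have concentrating derivatives.}
Let $F\in W^{1,1}(\X)$. By Fubini's theorem, a $1$-exceptional family contains the curve $x\mapsto\Pi(x,y,\omega)$ only for a null set of $(y,\omega)$. So $F\circ\Pi$ is absolutely continuous in $x$ for a.e.\ $(y,\omega)$, and its derivative $\partial F$ satisfies $|\partial F|\le g_F\circ\Pi$. In particular, $\partial\colon W^{1,r}(\X)\to L^r(\bar\mm)$ is a bounded linear map for every $r\ge1$.

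Let $F_n$ be as in the statement, and write $\tau$ also for $\tau\circ\Pi$. We claim that
\begin{equation}\label{eq:entry}
F_n\big(\Pi(\tau(x,y,\omega),y,\omega)\big)=\omega_{i(j)}\qquad\text{for a.e. }(x,y,\omega)\in E_j.
\end{equation}
We may assume $y\notin L_{i(j)}$. Where $\tau=x$, the claim is the equality $F_n=f_n$ a.e.\ on $G$. Where $\tau<x$, the same equality and \eqref{eq:tau} give $F_n(\Pi(s,y,\omega))=\omega_{i(j)}$ for a.e.\ $s\in(\tau,x)$, and the claim follows by continuity in $s$.

Put
\[
H(x,y,\omega)=\int_{(\tau-2/n)_+}^{\tau}|\partial F_n(s,y,\omega)|\d s,\qquad\tau=\tau(x,y,\omega).
\]
Consider a point of $D_j$ and its image under $\theta_{i(j)}$. The two corresponding lines in $\X$ coincide at time $\frac{j-1}n<t_{i(j)}$. By \eqref{eq:entry}, $F_n$ takes the values $1$ and $-1$ on them at their respective times $\tau\in(\frac jn,\frac{j+1}n]$. Hence $H+H\circ\theta_{i(j)}\ge2$ a.e.\ on $D_j$. Since $D_j$ is invariant under $\theta_{i(j)}$, we get $\int_{D_j}H\d\bar\mm\ge\bar\mm(D_j)$.

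On the other hand, for every $M>0$ we have
\[
H(x,y,\omega)\le\frac{2M}n+\int_0^1(|\partial F_n(s,y,\omega)|-M)_+\d s.
\]
Integrating and using \eqref{eq:mass}, we obtain
\[
\liminf_{n\to\infty}\int(|\partial F_n|-M)_+\d\bar\mm\ge\tfrac12\mm(E)>0\qquad\text{for every }M>0 .
\]
So no subsequence of $(\partial F_n)$ is uniformly integrable. Bounded sequences in $L^r$ with $r>1$ are uniformly integrable, and so are weakly convergent sequences in $L^1$, by the Dunford--Pettis theorem. The proposition follows.
\end{proof}

It remains to choose $\sigma$ so that the functions $f_n$ have zero gradient in $G$. The statement on linear operators below is analogous to Peetre's theorem \cite{Pe} that the trace map from $W^{1,1}$ of a half-space onto $L^1$ has no bounded linear right inverse.

\begin{theorem}\label{thm:p}
Let $1<p<q<\infty$. There are a compact geodesic $q$-PI-space and a domain $\Omega$ in it, with $\mm(\Omega)>0$ and $\mm(\partial\Omega)=0$, such that
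\begin{equation}\label{eq:far}
\mm(G\Delta\Omega)\ge\mm(\Omega)
\end{equation}
for every Borel set $G$ that is a $W^{1,p}$-extension set or has a bounded linear $W^{1,1}$-extension operator. In particular, every such $G\subset\Omega$ has measure zero.

The same conclusion holds for all $p\in(1,\infty)$ simultaneously
\begin{enumerate}
\item[(a)] for a domain in a compact geodesic space with a doubling measure, and
\item[(b)] for a rectangular box in Euclidean $\R^3$ with a compactly supported probability measure.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsc{Step 1}: \emph{A sufficient condition on $\sigma$.}
Suppose that there is a Borel function $\rho\colon[0,1]\to[0,\infty]$ with
\begin{equation}\label{eq:deg}
\rho\in L^p(\sigma),\qquad\int_J\rho\d y=\infty\quad\text{for every nondegenerate interval }J\subset[0,1].
\end{equation}
Then $z\mapsto\rho(y)$ has infinite integral over every curve in $\X$ on which $y$ is not constant. These curves are therefore both $p$-exceptional and $1$-exceptional. Assume that $G$ violates \eqref{eq:far}. The functions $f_n$ of Proposition \ref{prop:obstruction} are then $p$-flat and $1$-flat on $G$. In particular $\|f_n\|_{W^{1,p}(G)}\le1$, and by the proposition $G$ is not a $W^{1,p}$-extension set.

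Next, $Z=\{f\in W^{1,1}(G):g_f=0\}$ is a closed subspace of $W^{1,1}(G)$ on which the norm is the $L^1$-norm. It is thus also a closed subspace of $L^1(G)$. Since $|f_n|\le1$, a subsequence of $(f_n)$ converges weakly in $L^1(G)$, hence in $Z$, and hence in $W^{1,1}(G)$. A bounded linear extension operator would map it to a weakly convergent sequence in $W^{1,1}(\X)$. The proposition excludes this.

\step{Step 2}: \emph{The geodesic examples.}
Given $1<p<q$, choose $\alpha\in(0,1)$ with $\alpha(q-1)>p-1$. Let $\sigma$ have the density $w=cV^{1-q}$, with $V$ as in \eqref{eq:V} and $c$ a normalizing constant. By \eqref{eq:A1},
\[
\Big(\fint_Jw\Big)\Big(\fint_Jw^{-1/(q-1)}\Big)^{q-1}\le\big(\inf_JV\big)^{1-q}\,V_J^{q-1}\le C,
\]
so $\X$ is a $q$-PI-space by Lemma \ref{lem:geometry}. Since $w\le C_n|y-y_n|^{\alpha(q-1)}$, the functions $\rho_n=|y-y_n|^{-1}$ belong to $L^p(\sigma)$. Hence $\rho=\sum_n2^{-n}\rho_n/\|\rho_n\|_{L^p(\sigma)}$ satisfies \eqref{eq:deg}.

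For (a), let $\sigma$ be a doubling probability measure on $[0,1]$ that is singular to Lebesgue measure. Such measures exist \cite{BA} and have no atoms. Let $\rho=\infty$ on a $\sigma$-null Borel set of full Lebesgue measure, and $\rho=0$ elsewhere. Then \eqref{eq:deg} holds for every $p$.

In both cases we finally replace $\sfd$ by the induced length distance. This is bi-Lipschitz equivalent to $\sfd$ by Lemma \ref{lem:geometry}, and it is geodesic by compactness. Lengths of curves, and so the Sobolev spaces, do not change. Doubling and the Poincar\'e inequality are preserved.

\step{Step 3}: \emph{The Euclidean example.}
Let $\sigma$ be the Dirac mass at $0$, so that $\mm$ is concentrated on the compact slice $\X_0=\{y=0\}$. For $e\in\ell^1(\N;\R^2)$ define the Lipschitz map
\[
\Psi\colon\X_0\to\R^3,\qquad\Psi(z)=\Big(x,\sum_jz_je_j\Big).
\]
We first choose $e$ so that $\Psi$ is injective. Let $U_{i,n}$ be the set of those $e$ for which $\sum_jc_ja_j(x,0)e_j\ne0$ whenever $c\in\{-1,0,1\}^\N$, $c_i\ne0$ and $a_i(x,0)\ge1/n$. The set of such pairs $(x,c)$ is compact, so $U_{i,n}$ is open. To see that it is dense, take a finitely supported $e$ and vary only $e_i$. The forbidden values of $e_i$ lie on finitely many Lipschitz curves in $\R^2$, so an arbitrarily small change avoids them. By Baire's theorem there is $e\in\bigcap_{i,n}U_{i,n}$. For this $e$ the map $\Psi$ is injective, and hence a homeomorphism onto its image.

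Let $\mu=\Psi_\#\mm$ and $\Omega'=(\frac12,2)\times(-R,R)^2$, where $R>\|e\|_{\ell^1}$. Suppose that a Borel set $G'\subset\R^3$ has $\mu(G'\Delta\Omega')<\mu(\Omega')$, and apply Proposition \ref{prop:obstruction} to $G=\Psi^{-1}(G')$. Curves that leave $\Psi(\X_0)$ are exceptional for $\mu$. A curve in $\Psi(\X_0)$ with zero length outside $G'$ is the image of a $G$-path. So the functions $f_n\circ\Psi^{-1}$, extended by zero, are $p$-flat on $G'$ for all $p\ge1$.

If $g$ is an upper gradient of $F$ on $\R^3$, then $\operatorname{Lip}(\Psi)\,g\circ\Psi$ is an upper gradient of $F\circ\Psi$ on $\X_0$. Curves that leave $\X_0$ are exceptional for $\mm$. Hence $F\mapsto F\circ\Psi$ is a bounded linear map from $W^{1,p}(\R^3,\mu)$ to $W^{1,p}(\X,\mm)$ for all $p\ge1$. Composing the extensions of $f_n\circ\Psi^{-1}$ with $\Psi$, we conclude as in Step 1.
\end{proof}

\begin{corollary}\label{cor:range}
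For $p,q\in[1,\infty)$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every bounded domain $\Omega$ in a $q$-PI-space and every $\varepsilon>0$, there is a $W^{1,p}$-extension set $G\subset\Omega$ with $\mm(\Omega\setminus G)<\varepsilon$.
\item[(ii)] Either $p=1$ or $p\ge q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} covers $p=1$, and Theorem \ref{thm:p} covers $1<p<q$. If $p\ge q$, the space is also a $p$-PI-space. For every $r>0$, \cite[Corollary 1.2]{R} then gives a $W^{1,p}$-extension domain $G\subset\Omega$ that contains all points at distance at least $r$ from $\X\setminus\Omega$. For small $r$ we have $\mm(\Omega\setminus G)<\varepsilon$.
\end{proof}

\begin{remark}
Allowing a loss of integrability does not help. By the same proof, \eqref{eq:far} holds whenever there is a bounded extension operator from $W^{1,p}(G)$ to $W^{1,r}(\X)$ for some $r>1$.
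\end{remark}

\section{Open sets and approximation from outside}\label{sec:open}

The compact sets of Theorem \ref{thm:main} may be forced to have empty interior. The next example shows this, and it answers \cite[Questions 5.3 and 5.4]{KLR} in the negative. By \cite{R}, bounded domains in a $1$-PI-space do contain $BV$-extension domains, so it is worth noting that the weight is locally $A_q$ for every $q>1$.

\begin{theorem}\label{thm:open}
There is a locally bounded, a.e.\ positive weight $w$ on $\R^2$ with the following properties.
\begin{enumerate}
\item[(i)] For all $q>1$ and $R>0$, it satisfies the $A_q$-condition on the axis-parallel squares in $[-R,R]^2$.
\item[(ii)] In $\R^2$ with the measure $\mm=w\mathcal L^2$, no Borel set with finite measure and nonempty interior is a $BV$-extension set or a $W^{1,1}$-extension set.
\end{enumerate}
Consequently, a bounded domain $\Omega$ in this space contains no nonempty open $BV$-extension set, and every $BV$-extension set $A\supset\Omega$ has $\mm(A\setminus\Omega)=\infty$.
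\end{theorem}

\begin{proof}
Take $\alpha=\frac12$ in \eqref{eq:V} and put
\[
\kappa(y)=(\log V(y))^{1/3},\qquad w(x,y)=\exp\big(-\kappa(y)^2-x\kappa(y)\big)\le e^{x^2/4},
\]
with $w=0$ on the null set where $\kappa=\infty$. Along each horizontal line the weight decays exponentially at the rate $\kappa(y)>0$. This rate tends to infinity as $y$ approaches any rational number.

\step{Claim 1}: \emph{Property} (i) \emph{holds.}
Let $I\times J\subset[-R,R]^2$ be a square of side $r$, and fix $x_0\in I$. Write $\ell=\log V(y)$, $\ell_0=\log V_J$ and $w_0=\exp(-\ell_0^{2/3}-x_0\ell_0^{1/3})$. By \eqref{eq:A1}, we have $\ell-\ell_0\ge-C$ on $J$ and $r\ell_0^{1/3}\le C_R$. Hence, with $\theta=\min\{1,q-1\}$,
\[
\Big|\log\frac w{w_0}\Big|\le|\ell-\ell_0|^{2/3}+R|\ell-\ell_0|^{1/3}+r\ell_0^{1/3}\le C_{R,q}+\theta(\ell-\ell_0)\qquad\text{a.e.\ on }I\times J.
\]
So both $w/w_0$ and $w_0/w$ are at most $C(V/V_J)^\theta$. By Jensen's inequality, the means of $w/w_0$ and of $(w_0/w)^{1/(q-1)}$ over the square are bounded.

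\step{Claim 2}: \emph{The curves on which $y$ is not constant are $1$-exceptional.}
Choose intervals $J_n$ centred at $y_n$, of length at most $2^{-n}$, on which $\kappa^2\ge2n$. Put $\rho=\sum_n\chi_{J_n}/|J_n|$. Every nondegenerate interval contains infinitely many $J_n$, so $\rho$ has infinite integral over it. On the other hand $w\le e^{x^2/2}e^{-\kappa^2/2}$, and $\int\rho\,e^{-\kappa^2/2}\d y\le\sum_ne^{-n}$. Thus $\rho(y)\chi_{[-R,R]}(x)\in L^1(\mm)$. This proves the claim for curves in the strip $|x|\le R$, and we take the union over $R\in\N$.

\step{Claim 3}: \emph{Property} (ii) \emph{holds.}
Let $A$ be a Borel set of finite measure that contains a square $[a,b]\times J$. For $y\in J$ define the Borel function
\[
\tau(y)=\inf\{s\le a:(x,y)\in A\text{ for a.e. }x\in(s,a)\}.
\]
Since $\int_{-\infty}^aw(x,y)\d x=\infty$ for a.e.\ $y$ and $\mm(A)<\infty$, we have $\tau>-\infty$ a.e. Given $k>0$, choose a Borel set $Y\subset J$ of positive length on which $k\le\kappa<\infty$ and $\tau$ is bounded. Put
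\[
f=\chi_{\{(x,y)\,:\,y\in Y,\ x\ge\tau(y)\}},\qquad P=\int_Yw(\tau(y),y)\d y\in(0,\infty).
\]
A horizontal curve on which $f$ is not constant covers a segment $(\tau(y)-s,\tau(y))\times\{y\}$ with $s>0$. By the definition of $\tau$, it then has positive length outside $A$. So $f$ is $1$-flat on $A$ by Claim 2, and
\begin{equation}\label{eq:inner}
\|f\|_{BV(A)}=\|f\|_{W^{1,1}(A)}\le\int f\d\mm=\int_Y\frac{w(\tau(y),y)}{\kappa(y)}\d y\le\frac Pk .
\end{equation}

Let $F\in BV(\R^2,\mm)$ agree with $f$ a.e.\ on $A$. Take locally Lipschitz functions $F_n$ with $F_n\to F$ a.e.\ and $\int\lipa F_n\d\mm\to|DF|(\R^2)$. For a.e.\ $y\in Y$, writing $\tau=\tau(y)$ and $\kappa=\kappa(y)$, there is $x_1\in(\tau,\tau+1/\kappa)$ with $F_n(x_1,y)\to1$. For a.e.\ $x_0\in(\tau-1,\tau)$ we then have
\[
1\le|F(x_0,y)|+\liminf_{n\to\infty}\int_{\tau-1}^{x_1}\lipa F_n(x,y)\d x .
\]
We average over $x_0$ and use that $w(x,y)\ge e^{-1}w(\tau,y)$ for $x\le x_1$. This gives
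\[
e^{-1}w(\tau,y)\le\int_\R|F|\,w\d x+\liminf_{n\to\infty}\int_\R(\lipa F_n)\,w\d x .
\]
Integrating over $Y$ and applying Fatou's lemma, we get $\|F\|_{BV(\R^2,\mm)}\ge P/e$. By Proposition \ref{prop:density}, the $W^{1,1}$-norm of any Sobolev extension of $f$ is also at least $P/e$. Since $k$ is arbitrary, comparison with \eqref{eq:inner} finishes the proof.
\end{proof}

\section{Open questions}\label{sec:q}

The measure in Theorem \ref{thm:p}(b) is carried by a tree that branches at a dense set of times, and our embedding of this tree uses three dimensions.

\begin{question}
Let $\mm$ be a finite Borel measure on $\R^2$ and $1<p<\infty$. Does every bounded open set contain $W^{1,p}$-extension sets of almost full measure?
\end{question}

In the doubling examples of Section \ref{sec:p}, the volume growth of balls varies from point to point.

\begin{question}
Does Corollary \ref{cor:range} remain true if one considers only Ahlfors regular $q$-PI-spaces?
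\end{question}

Finally, a second version of $W^{1,1}$ is studied in \cite{CKLR,CKR}. It is the space $W^{1,1}_w$ of $BV$ functions whose variation measure is absolutely continuous, and it can be strictly larger than $W^{1,1}$. Step 4 in the proof of Theorem \ref{thm:main} relies on Proposition \ref{prop:density}, which does not cover these functions.

\begin{question}
Can the set $G$ in Theorem \ref{thm:main} be chosen to be a $W^{1,1}_w$-extension set as well?
\end{question}

\end{document}
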